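\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathcal H}
\def\SS{\mathcal S}
\def\FF{\mathcal F}
\def\MM{\mathcal M}
\def\WW{\mathcal W}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\title{Junctions of optimal partitions at the fixed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular points at which the free interface of a spectral optimal partition reaches the boundary of a $C^{1,\alpha}$ domain. In every dimension, we prove that the interface meets the boundary in a rectifiable set of finite measure, that singular points have order at least $5/2$, and that those of order $5/2$ are regular triple junctions orthogonal to the boundary.
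\end{abstract}

\maketitle

\section{Introduction}

Optimal partition problems ask for the best way to divide a container into a given number of cells. They appear in Shape Optimization, as limits of strongly competing systems in Population Dynamics, and in Geometry, where the state functions form a harmonic map into a tree. The cells are separated by a free interface, which is smooth except at the junctions where several sheets meet.\medskip

\noindent Inside the container, both the size of the set of junctions and the shape of the simplest ones are known. At the wall of the container all the state functions vanish, and the interface is governed by an energy with a degenerate weight. In dimension three and higher, only the points where a single sheet reaches the wall have been described.\medskip

\noindent This paper deals with the junctions at the wall. We recall the known results in Section \ref{sub:known}, explain the role of the weight in Section \ref{sub:weight}, and state the main theorem in Section \ref{sub:main}.

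\subsection{The spectral optimal partition problem}\label{sub:known}
Let $D\subset\R^d$ be a bounded connected open set and let
$$\Sigma:=\big\{a\in\R^N\ :\ a_i\ge0,\ \ a_ia_j=0\ \text{ for }i\ne j\big\}.$$
Minimizing the sum of the first Dirichlet eigenvalues of $N$ disjoint subsets of $D$ amounts to solving
\begin{equation}\label{e:problem}
\min\Big\{\sum_{i=1}^N\int_D|\nabla u_i|^2\ :\ u\in H^1_0(D;\Sigma),\ \int_Du_i^2=1\ \text{ for every }i\Big\}.
\end{equation}
For $a\in\R^N$ we write $\widehat a_i:=a_i-\sum_{j\ne i}a_j$. By \cite{CTV,CL}, a minimizer $u$ is locally Lipschitz and satisfies
\begin{equation}\label{e:extremality}
-\Delta u_i\le\lambda_iu_i\qquad\text{and}\qquad-\Delta\widehat u_i\ge\lambda_iu_i-\sum_{j\ne i}\lambda_ju_j\qquad\text{in }D,
\end{equation}
where $\lambda_i=\int_D|\nabla u_i|^2$. The free interface and its trace are
$$\FF:=\{x\in D\ :\ u(x)=0\}\qquad\text{and}\qquad\FF_{\partial D}:=\overline\FF\cap\partial D.$$

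In the interior, $\FF$ is a regular hypersurface outside a closed singular set \cite{CL}. Alper \cite{A} proved that this set is $(d-2)$-rectifiable and has locally finite measure. At singular points $u$ vanishes to order at least $3/2$ (see \cite{ST}). Ognibene and Velichkov \cite{OV2} showed that near the points of order $3/2$ the interface consists of three regular sheets meeting at equal angles; see also the recent work of De Silva, Savin and Shahgholian \cite{DSS1,DSS2}.

The study of $\FF_{\partial D}$ was initiated by Ognibene and Velichkov in \cite{OV1}, for a class of domains that includes the $C^{1,\alpha}$ ones. They proved that $u$ cannot vanish to infinite order at a point of $\partial D$. They also proved that at the points of order $2$ the interface is a single $C^1$ sheet orthogonal to $\partial D$. The remaining points of $\FF_{\partial D}$ are called singular. They form a closed set with empty interior in $\partial D$, which is finite when $d=2$. For $d\ge3$, the size of this set and the shape of the interface around it are left open in \cite{OV1}; see also the survey \cite{OV3}.

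\subsection{A degenerate weight and two additional dimensions}\label{sub:weight}
Let $\phi$ be a positive harmonic function vanishing on a portion of $\partial D$. The quotient $u/\phi$ has the same interface as $u$, and it is governed by the energy
$$\int\phi^2\,|\nabla(u/\phi)|^2,\qquad\text{where}\qquad\phi^2\sim\dist^2(\cdot,\partial D).$$
Guarino Lo Bianco, La Manna and Velichkov \cite{GLV} met the same weight in front of the perimeter, in a planar cluster problem with a Robin condition on the interface. They took a harmonic function as a conformal coordinate and rotated the picture around the flattened boundary. The weight then became the volume element of $\R^4$, and boundary points became interior points. (For linear equations, the rotation is classical \cite{We}.)

We use their idea for the Dirichlet energy in every dimension. It replaces $u$ by a segregated map in $\R^{d+2}=\R^{d-1}\times\R^3$, which for a flat boundary is $u(x',|X|)/|X|$.

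\begin{exam}[Three configurations in the half-space]\label{ex}
Let $Y:\C\to\Sigma$ be the triple junction, given by
$$Y_i(\zeta)=|\re\zeta^{3/2}|\quad\text{if}\quad\Big|\arg\zeta-\frac{2\pi(i-1)}3\Big|<\frac\pi3,\qquad i=1,2,3,$$
and by $Y_i=0$ in all other cases. The following maps locally minimize the Dirichlet energy in $\{x_d>0\}$ and vanish on $\{x_d=0\}$.
\begin{enumerate}[\rm(a)]
\item The map $x_d\,(x_1^+,x_1^-,0,\dots,0)$ has order $2$ and lifts to a flat interface.
\item If $d\ge3$, the map $x_d\,Y(x_1+ix_2)$ has order $5/2$ and lifts to an interior triple junction.
\item The three nodal domains of $\im(x_1+ix_d)^3=x_d(3x_1^2-x_d^2)$ define a map of order $3$. Two sheets reach the boundary obliquely along the same $(d-2)$-plane, and the lift depends on $X$.
\end{enumerate}
\end{exam}

\subsection{Setting of the problem and main theorem}\label{sub:main}
We fix the following data:
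\begin{itemize}
\item a bounded connected open set $D\subset\R^d$, $d\ge2$, of class $C^{1,\alpha}$ with $\alpha\in(0,1)$;
\item a minimizer $u$ of \eqref{e:problem}, extended by zero outside $D$.
\end{itemize}
The \emph{order} of a point $x_0\in\partial D$ is
$$\gamma(x_0):=\lim_{r\to0}\frac{\log\|u\|_{L^\infty(B_r(x_0))}}{\log r}.$$
A \emph{blow-up} at $x_0$ is a locally uniform limit of $u(x_0+r_jx)/\|u\|_{L^\infty(B_{r_j}(x_0))}$ with $r_j\to0$. When we consider a single point $x_0$, we choose coordinates in which $x_0=0$ and the inner normal is $e_d$.

\begin{teo}\label{t:main}
The order $\gamma$ exists at every point of $\partial D$, and $\FF_{\partial D}=\{\gamma>1\}$. Moreover:
\begin{enumerate}[\rm(i)]
\item The set $\FF_{\partial D}$ is $(d-2)$-rectifiable. There is a constant $C$ such that, for every $r<1$, it can be covered by $Cr^{2-d}$ balls of radius $r$. In particular, $\HH^{d-2}(\FF_{\partial D})<\infty$.
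\item If $\gamma(x_0)<3$, every blow-up at $x_0$ has the form $x_d^+\,U(x')$, where $U:\R^{d-1}\to\Sigma$ is a homogeneous local minimizer of the Dirichlet energy of degree $\gamma(x_0)-1$.
\item There is $\eps_0=\eps_0(d,N)>0$ such that $\gamma$ takes its values in
$$\{1,\ 2,\ 5/2\}\cup[5/2+\eps_0,+\infty).$$
The set $\{5/2<\gamma<3\}$ is empty if $d\le3$, and has Hausdorff dimension at most $d-4$ if $d\ge4$.
\item If $\gamma(x_0)=5/2$, then there is $c>0$ such that, up to an orthogonal change of the variables $x'$ and a relabeling of the cells,
$$u(x)=c\,x_d\,Y(x_1+ix_2)+O\big(|x|^{5/2+\alpha}\big)\qquad\text{in }D.$$
Near $x_0$, the interface $\FF$ is the intersection of $D$ with three $C^{1,\alpha}$ hypersurfaces having a common $C^{1,\alpha}$ boundary $S$. They meet at $120$ degrees along $S\cap\overline D$, and each of them meets $\partial D$ orthogonally. If $\gamma(x_0)=2$, then near $x_0$ the interface is a single $C^{1,\alpha}$ hypersurface meeting $\partial D$ orthogonally.
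\end{enumerate}
\end{teo}

Thus, in dimension three, every boundary point of order less than $3$ is a point of one cell, a simple contact, or a triple junction. Example \ref{ex} shows that, at the level of blow-ups, the values $5/2$ and $3$ are sharp and the singular points can fill a set of dimension $d-2$. At the points of order at least $3$ we obtain only the estimate (i).

\begin{oss}
From \cite{OV1} we use only the fact that $\gamma<\infty$. Everything else follows from \eqref{e:extremality}. Hence the theorem holds for any solution of \eqref{e:extremality} that vanishes on $\partial D$, in a neighborhood of each point of finite order.
\end{oss}

\subsection*{Sketch of the proof and plan of the paper}
In Section \ref{s:lift} we construct the lifted map. Since $\partial D$ is curved, it solves a system with H\"older coefficients, to which the interior theorems quoted above do not apply. We therefore prove the interior results that we need. For the Laplacian, the statements of Sections \ref{s:prelim}, \ref{s:frequency}, \ref{s:clean} and \ref{s:triple} and Proposition \ref{p:class} are essentially known, and we indicate their origin as we go.

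The rotation makes it possible to translate the map in the three new directions. In Section \ref{s:homogeneous} we use these translations to show that blow-ups of degree less than $2$ do not depend on $X$. This gives (ii) and is the main step in (iii). In Section \ref{s:triple} we prove the regularity of triple junctions, which gives (iv). In Section \ref{s:size} we obtain (i) by the method of Naber and Valtorta \cite{NV}, in the spirit of \cite{DMSV,A}; for a single harmonic function the corresponding boundary estimate is due to Kenig and Zhao \cite{KZ}. We complete the proof in Section \ref{s:proof}.

\section{Segregated maps with H\"older coefficients}\label{s:prelim}

Let $\Omega\subset\R^n$ be open. We write $V\in\SS_\tau(\Omega)$ if $V\in H^1_{loc}(\Omega;\Sigma)$ and there are a symmetric matrix field $A$ and measurable functions $f_i$ such that
$$\|A-\Id\|_{C^{0,\alpha}(\Omega)}\le\tau,\qquad|f_i|\le\tau V_i,$$
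and
\begin{equation}\label{e:class}
-\dive(A\nabla V_i)\le f_i,\qquad-\dive(A\nabla\widehat V_i)\ge\widehat f_i\qquad\text{for every }i.
\end{equation}
Throughout, $\tau$ is smaller than a fixed small constant. Unless otherwise stated, constants depend only on $n$, $N$ and $\alpha$. Adding a zero component if necessary, we assume that $N\ge3$.

The geodesic distance in the tree $\Sigma$ is $|a-b|_1:=\sum_i|a_i-b_i|$. We set $\sigma(a,b):=1$ if $a\ne0$ and $b=ta$ for some $t>1$, and $\sigma(a,b):=-1$ otherwise. If $V,W\in H^1(\Omega;\Sigma)$ and $g=|V-W|_1$, then
\begin{equation}\label{e:grad}
\nabla g=-\sigma(V,W)\nabla|V|-\sigma(W,V)\nabla|W|\qquad\text{a.e. on }\{g>0\}.
\end{equation}
The next two lemmas express the convexity of the energy of maps into trees (compare \cite{GS,WZ,DSS1}).

\begin{lemma}[Minimality]\label{l:min}
Let $V\in\SS_\tau(\Omega)$, $B_r\Subset\Omega$, and let $W\in H^1(B_r;\Sigma)$ have the same trace as $V$. Then $g=|V-W|_1$ satisfies
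\begin{equation}\label{e:vi}
\int_{B_r}\sigma(V,W)\,A\nabla|V|\cdot\nabla g\ge-\tau\int_{B_r}|V|\,g,
\end{equation}
\begin{equation}\label{e:min}
\int_{B_r}A\nabla W\cdot\nabla W\ge\int_{B_r}A\nabla V\cdot\nabla V+\frac12\int_{B_r}|\nabla g|^2-C\tau^2r^2\int_{B_r}|V|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z_i=W_i-V_i$. We test the first inequality in \eqref{e:class} with $Z_i^-$ and the second with $Z_i^+$. Summing over $i$, we get
$$\int\sum_i\Big(A\nabla\widehat V_i\cdot\nabla Z_i^+-A\nabla V_i\cdot\nabla Z_i^-\Big)\ge-\tau\int|V|\,g.$$
The integrand on the left vanishes a.e. on $\{V=0\}$. On $\{V_j>0\}$ it equals
$$A\nabla|V|\cdot\nabla\Big(Z_j^+-Z_j^--\sum_{i\ne j}Z_i^+\Big)=\sigma(V,W)\,A\nabla|V|\cdot\nabla g.$$
This proves \eqref{e:vi}. By \eqref{e:grad},
$$A\nabla W\cdot\nabla W=A\nabla V\cdot\nabla V+A\nabla g\cdot\nabla g+2\sigma(V,W)\,A\nabla|V|\cdot\nabla g,$$
so \eqref{e:min} follows from \eqref{e:vi} and the Poincar\'e inequality for $g$.
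\end{proof}

\begin{lemma}[Distance between two solutions]\label{l:dist}
Let $V\in\SS_\tau(B_2)$, $U\in\SS_0(B_2)$ and $g=|V-U|_1$. If $\tau=0$, then $g$ is subharmonic; in particular, $U$ is locally Lipschitz. In general,
\begin{equation}\label{e:sup}
\|g\|_{L^\infty(B_1)}\le C\big(\|g\|_{L^2(B_2)}+\tau\|U\|_{W^{1,\infty}(B_2)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi\in H^1$ have compact support in $B_2$ and satisfy $0\le\varphi\le g$. Let $W$ be obtained by moving $V$ a distance $\varphi$ along the geodesic towards $U$. Then $W$ is a Lipschitz function of $(V,U,\varphi)$, and $\sigma(V,W)=\sigma(V,U)$ on $\{\varphi>0\}$. We write \eqref{e:vi} for this competitor and add the same inequality with the roles of $U$ and $V$ exchanged. By \eqref{e:grad},
$$\int A\nabla g\cdot\nabla\varphi\le\tau\int\Big(|\nabla U||\nabla\varphi|+(|U|+g)\,\varphi\Big).$$
If $\tau=0$, we take $\varphi=\min\{g,t\chi\}$ with $0\le\chi\in C_c^\infty$, divide by $t$ and let $t\to0$. This shows that $g$ is subharmonic. Applying this to $U$ and its translates gives the Lipschitz bound. For general $\tau$, the choices $\varphi=\chi^2(g-t)^+$, with $t\ge0$ and $0\le\chi\le1$, give De Giorgi's inequalities, and hence \eqref{e:sup}.
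\end{proof}

\begin{lemma}[Compactness]\label{l:compact}
Let $V^j\in\SS_{\tau_j}(\Omega)$ be bounded in $L^2_{loc}$, with $\tau_j\to0$. Then a subsequence converges in $H^1_{loc}$ and in $L^\infty_{loc}$ to a map $U\in\SS_0(\Omega)$.
\end{lemma}
\begin{proof}
Testing both inequalities in \eqref{e:class} with $\chi V_i$ gives
$$\int A\nabla V_i\cdot\nabla(\chi V_i)=\int\chi f_iV_i.$$
This identity yields the Caccioppoli inequality, and so a weak limit $U$ in $H^1_{loc}$. The inequalities \eqref{e:class} are linear, so $U\in\SS_0$. The same identity shows that $\int\chi|\nabla V^j|^2\to\int\chi|\nabla U|^2$. The uniform convergence follows from \eqref{e:sup}.
\end{proof}

\section{The lifted map}\label{s:lift}

From now on $n=d+2$. We write $z=(y',X)\in\R^{d-1}\times\R^3$ and call $P:=\{X=0\}$ the \emph{axis}. A map $V\in\SS_\tau$ is \emph{symmetric} if $V$ and $A$ are invariant under the action of $O(3)$ on $X$.

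\begin{prop}\label{p:lift}
Let $0\in\partial D$, with inner normal $e_d$. There is a $C^{1,\alpha}$ diffeomorphism $\Phi$ of a neighborhood of $0$, which locally maps $D$ onto $\{y_d>0\}$ and satisfies
\begin{equation}\label{e:Phi}
\Phi(0)=0,\qquad D\Phi(0)=\Id,\qquad\nabla\Phi_j\cdot\nabla\Phi_d=0\ \text{ on }\partial D\ \text{ for }j<d,
\end{equation}
with the following property. If
$$V(y',X):=\frac{u\big(\Phi^{-1}(y',|X|)\big)}{|X|},$$
then for small $r$ the map $V(r\,\cdot)$ is a symmetric element of $\SS_{Cr^\alpha}(B_2)$, where $C$ depends on $D$ and on the $\lambda_i$.
\end{prop}
\begin{proof}
\textbf{The coordinates.} Let $\phi$ be positive and harmonic in $D\cap B_{r_0}$ and vanish on $\partial D\cap B_{r_0}$. It is $C^{1,\alpha}$ up to $\partial D$, and by Hopf's lemma we may assume that $\nabla\phi(0)=e_d$. Let $\Phi_d$ be a $C^{1,\alpha}$ extension of $\phi$. If $\nu$ is the unit normal to $\partial D$, then $|(x-\bar x)\cdot\nu(x)|\le C|x-\bar x|^{1+\alpha}$ on $\partial D$. So for $j<d$ Whitney's extension theorem gives $\Phi_j\in C^{1,\alpha}$ with $\Phi_j=x_j$ and $\nabla\Phi_j=e_j-\nu_j\nu$ on $\partial D$. Thus \eqref{e:Phi} holds.\medskip

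\noindent\textbf{The weighted system.} Let $v=u/\phi$. By Hardy's inequality, $v$ and $\phi\nabla v$ are square integrable near $0$. Since $\phi$ is harmonic,
$$\int\nabla u_i\cdot\nabla(\phi\psi)=\int\phi^2\,\nabla v_i\cdot\nabla\psi\qquad\text{for every}\quad\psi\in C_c^\infty(D\cap B_{r_0}).$$
In the variables $y=\Phi(x)$, the inequalities \eqref{e:extremality} therefore become
$$-\dive\big(y_d^2\widetilde A\nabla v_i\big)\le y_d^2f_i,\qquad-\dive\big(y_d^2\widetilde A\nabla\widehat v_i\big)\ge y_d^2\widehat f_i,$$
where
$$\widetilde A=\frac{D\Phi\,D\Phi^T}{\det D\Phi}\qquad\text{and}\qquad f_i=\frac{\lambda_iv_i}{\det D\Phi}.$$

\noindent\textbf{The rotation.} Let $\omega=X/|X|$. For $j,l<d$ and $\mu,\mu'\in\{1,2,3\}$ we set
$$A_{jl}=\widetilde A_{jl},\qquad A_{jX_\mu}=A_{X_\mu j}=\widetilde A_{jd}\,\omega_\mu,\qquad A_{X_\mu X_{\mu'}}=\widetilde A_{dd}\,\delta_{\mu\mu'},$$
with $\widetilde A$ evaluated at $(y',|X|)$. By \eqref{e:Phi}, $|\widetilde A_{jd}|\le C|X|^\alpha$. Hence $A$ is $C^{0,\alpha}$ across the axis, and $A(0)=\Id$. If $\Psi\in C^\infty_c(\{X\ne0\})$ and $\psi$ is its average over the orbits of $O(3)$, then
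$$\int A\nabla V_i\cdot\nabla\Psi\,dz=4\pi\int y_d^2\,\widetilde A\nabla v_i\cdot\nabla\psi\,dy.$$
So \eqref{e:class} holds away from the axis, and $V$ and $\nabla V$ are square integrable. The axis has codimension three and thus zero capacity. Therefore $V$ is $H^1$ and \eqref{e:class} holds in a full neighborhood of $0$. The last claim follows by scaling.
\end{proof}

\section{Frequency and blow-up limits}\label{s:frequency}

In this section we derive the monotonicity of the frequency from almost-minimality alone; a truncated formula of this kind appears in \cite{JP}. Let $V\in\SS_\tau(B_2)$, $p\in B_1$ and $r\le1/2$. We define
$$V^p(z):=V\big(p+A(p)^{1/2}z\big),\qquad E(p,r):=\int_{B_r}|\nabla V^p|^2,\qquad H(p,r):=\int_{\partial B_r}|V^p|^2,$$
$$I(p,r):=\frac{rE(p,r)}{H(p,r)},\qquad\MM(p,r):=\frac{I(p,r)}{1+I(p,r)}+C_0\tau r^\alpha,$$
where $C_0$ is a large constant. If $H=0$, we set $I=\infty$ and $I/(1+I)=1$. Notice that $V^p(r\,\cdot)\in\SS_{C\tau r^\alpha}$ on every fixed ball on which it is defined. If $V$ is symmetric and $p\in P$, then $V^p$ is symmetric.

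\begin{lemma}[Monotonicity]\label{l:mono}
The function $\MM(p,\cdot)$ is non-decreasing. Where $H>0$, it is locally absolutely continuous and
\begin{equation}\label{e:mono}
\partial_r\MM\ge\tau r^{\alpha-1}+\frac1{(1+I)^2\,rH}\int_{\partial B_r}\big|z\cdot\nabla V^p-IV^p\big|^2.
\end{equation}
If $\tau=0$ and $I(p,\cdot)$ is constant on an interval $(a,b)$, then $V^p$ is homogeneous in $B_b$.
\end{lemma}
\begin{proof}
We write $V$ for $V^p$. Since $\int_{B_r}|V|^2\le C(rH+r^2E)$, Lemma \ref{l:min} gives, for every competitor $W$ in $B_r$,
$$\int_{B_r}|\nabla W|^2\ge E-C\tau r^\alpha\big(E+H/r\big).$$
If $H(r)=0$, the choice $W=0$ shows that $V\equiv0$ in $B_r$. So $H$ vanishes on an interval $(0,r_1]$, which may be empty. If $r_1>0$, the bound $H(r)\le C(r-r_1)E(r)$ shows that $\MM$ is continuous at $r_1$.

For a.e. $r>r_1$, let $W$ be the $I(r)$-homogeneous extension of $V|_{\partial B_r}$. If $T$ is the tangential energy of $V$ on $\partial B_r$, the energy of $W$ is $\frac r{n-2+2I}(T+I^2H/r^2)$. Thus
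$$\frac{r^2T}H\ge(n-2)I+I^2-C\tau r^\alpha(1+I)^2.$$
On the other hand,
$$r\,\partial_rI=(2-n)I+\frac{r^2T}H+\frac1H\int_{\partial B_r}\Big(|z\cdot\nabla V|^2-2I\,V\cdot(z\cdot\nabla V)\Big),$$
and \eqref{e:mono} follows. If $\tau=0$ and $I$ is constant on $(a,b)$, then $V$ and $W$ have the same energy for a.e. $r\in(a,b)$. By \eqref{e:min}, $V=W$ in $B_r$.
\end{proof}

We set $\kappa_V(p):=\lim_{r\to0}I(p,r)\in[0,\infty]$, and we drop the subscript when no confusion can arise. For $h(r):=r^{1-n}H(p,r)$ we have
$$\frac r2\,\partial_r\log h-I=\frac1H\int_{\partial B_r}V^p\cdot(z\cdot\nabla V^p-IV^p).$$
So if $I\le\Lambda$ on $(r,R)$, then \eqref{e:mono} and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:doubling}
\Big|\frac12\log\frac{h(R)}{h(r)}-\int_r^RI\,\frac{dt}t\Big|\le(1+\Lambda)\Big(\log\frac Rr\Big)^{1/2}\big(\MM(p,R)-\MM(p,r)\big)^{1/2}.
\end{equation}
The \emph{spine} of a homogeneous map is the subspace of the directions along which it is translation invariant.

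\begin{lemma}\label{l:blowup}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item If $\kappa(p)<\infty$, then as $r\to0$ the maps $h(r)^{-1/2}V^p(r\,\cdot)$ converge along subsequences, in $H^1_{loc}$ and $L^\infty_{loc}$, to non-zero $\kappa(p)$-homogeneous maps in $\SS_0(\R^n)$. We call these limits blow-ups of $V$ at $p$.
\item In all cases, $\kappa(p)=\lim_{r\to0}\log\|V\|_{L^\infty(B_r(p))}/\log r$. Moreover, $V$ is continuous and $\{V=0\}=\{\kappa>0\}$.
\item In Lemma \ref{l:compact}, suppose that $\Omega$ is connected, $U\not\equiv0$ and $p_j\to p\in\Omega$. Then $\limsup_j\kappa_{V^j}(p_j)\le\kappa_U(p)<\infty$.
\item Let $U\in\SS_0(\R^n)$ be non-zero and $\kappa$-homogeneous. Then $I_U(p,r)\le\kappa$ for all $p$ and $r$, and $\kappa_U(p)=\kappa$ exactly when $p$ lies in the spine. The spine of a blow-up of $U$ at $p$ contains both $p$ and the spine of $U$.
\end{enumerate}
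\end{lemma}
\begin{proof}
By \eqref{e:doubling}, $h(Rr)/h(r)\to R^{2\kappa(p)}$ for every $R$. So Lemma \ref{l:compact} applies, and the limit is non-zero and has constant frequency. This gives (a), and also the formula in (b) when $\kappa(p)<\infty$.

If $\kappa(p)=\infty$, we combine the Caccioppoli inequality with
$$\int_{B_{2r}}|V^p|^2\le\frac{4r^2E(2r)}{\inf_{t<2r}I(t)}.$$
This shows that $E$, and then by \eqref{e:sup} also $\|V\|_{L^\infty(B_r(p))}$, decays faster than any power. In particular, $V$ tends to zero at every point with $\kappa>0$. If $\kappa(p)=0$, the blow-ups are non-zero constants. By uniform convergence, only one component is then present near $p$, and it is a positive solution of a linear equation. This proves (b).

By Lemma \ref{l:mono}, a map in $\SS_0(\Omega)$ that vanishes on a ball vanishes identically. So in (c) we have $I_{V^j}(p_j,r)\to I_U(p,r)<\infty$, and the claim follows by monotonicity.

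In (d), $I_U(p,r)\to\kappa$ as $r\to\infty$, which gives the inequality. If $\kappa_U(p)=\kappa$, then $U$ is $\kappa$-homogeneous with respect to both $0$ and $p$, so $p\cdot\nabla U=0$. The converse is clear. The last claim follows by rescaling the identity $z\cdot\nabla U=\kappa U$ around $p$.
\end{proof}

\section{Clean-up near a flat interface}\label{s:clean}

The following is a version of the clean-up lemma of \cite{CKL}.

\begin{lemma}\label{l:clean}
There is $\eta>0$ with the following property. If $V\in\SS_\eta(B_2)$ and
$$\big|V-(z_1^+,z_1^-,0,\dots,0)\big|_1\le\eta\qquad\text{in }B_2,$$
then $V_j\equiv0$ in $B_1$ for $j\ge3$, and $w=V_1-V_2$ solves $-\dive(A\nabla w)=f_1-f_2$ in $B_1$.
\end{lemma}
\begin{proof}
Let $R=\sum_{j\ge3}V_j$, $r_l=1+\frac12\,4^{-l}$ and $m_l=\sup_{B_{r_l}}R$. Let $B'_l$ be the ball of radius $(r_l+r_{l+1})/2$. Let $h_l$ solve $-\dive(A\nabla h_l)=f_1-f_2$ in $B_{r_l}$, with $h_l=w$ on the boundary. Since $\widehat V_1=w-R$ and $\widehat V_2=-w-R$, the second inequality in \eqref{e:class} and the maximum principle give
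$$|w-h_l|\le Cm_l\qquad\text{in }B_{r_l}.$$
We apply the interior gradient estimates to $h_0-z_1$ and to the differences $h_{j+1}-h_j$. They give
$$\partial_1h_l\ge1-C\eta-C\sum_{j<l}4^jm_j\qquad\text{in }B_l'.$$

We show by induction that $m_l\le\eta\,4^{-nl}$. This holds for $l=0$. If it holds up to $l$, then $\partial_1h_l\ge1/2$ in $B_l'$. On $\{R>0\}$ we have $w=0$, and so $|h_l|\le Cm_l$. Hence $|\{R>0\}\cap B_l'|\le Cm_l$. Since $R$ is a subsolution, the local maximum principle gives
$$m_{l+1}\le C4^{nl/2}m_l^{3/2}\le C\eta^{1/2}m_l\le4^{-n}m_l.$$
Thus $R\equiv0$ in $B_1$. The inequalities for $\widehat V_1$ and $\widehat V_2$ then give the equation for $w$.
\end{proof}

By the Schauder estimates, $w$ is $C^{1,\alpha}$ and $\partial_1w>0$ in $B_{1/2}$, provided $\eta$ is small.

\section{Homogeneous solutions}\label{s:homogeneous}

The next proposition is the step in which the additional directions are essential.

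\begin{prop}[Splitting]\label{p:split}
Let $U\in\SS_0(\R^n)$ be homogeneous of degree $\kappa<2$ and even with respect to a hyperplane $e^\perp$. Then $U$ is invariant in the direction $e$. In particular, if $U$ is symmetric, then it does not depend on $X$.
\end{prop}
\begin{proof}
Fix $t>0$ and let
$$g(z):=|U(z+te)-U(z-te)|_1.$$
By Lemma \ref{l:dist}, $g$ is continuous and subharmonic. Since $U$ is even, $g=0$ on $e^\perp$. Since $U$ is locally Lipschitz and homogeneous, $g(z)\le Ct|z|^{\kappa-1}=o(|z|)$ as $|z|\to\infty$. The Phragm\'en--Lindel\"of principle in the two half-spaces gives $g\equiv0$. As $t$ is arbitrary, the claim follows.
\end{proof}

We also need the classification of the lowest degrees, due to \cite{ST,OV2}. We include the short proof.

\begin{prop}\label{p:class}
Let $U\in\SS_0(\R^n)$ be non-zero and homogeneous of degree $\kappa>0$, and let $m$ be the codimension of its spine. Suppose that $m\le2$ or $\kappa\le3/2$. Then, up to an orthogonal map, a relabeling and a positive factor, one of the following holds:
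\begin{enumerate}[\rm(a)]
\item $m=1$, $\kappa=1$ and $U=(z_1^+,z_1^-,0,\dots,0)$;
\item $m=2$ and $2\kappa\in\{3,4,\dots\}$; if $\kappa=3/2$, then $U=Y(z_1+iz_2)$.
\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction on $m$. If $m=1$, then $U=az_1^+e_i+bz_1^-e_j$. By \eqref{e:class}, $i\ne j$ and $a=b$.

Let $m\ge2$. By Lemma \ref{l:blowup}(d) and the induction hypothesis, the blow-ups at points outside the spine are constant or of type (a). By Lemma \ref{l:clean}, near such points $|U|$ is the modulus of a harmonic function, determined up to sign. Moreover, the components on the two sides of its nodal set are different.

If $m\ge3$, the complement of the spine is simply connected. Then $|U|$ is the modulus of a homogeneous harmonic polynomial of degree at most $3/2$, which gives $m=1$, a contradiction. If $m=2$, then in polar coordinates $|U|=c\,r^\kappa|\cos\kappa(\theta-\theta_0)|$. There are $2\kappa$ sectors, and adjacent ones carry different components. One sector is therefore impossible, and two sectors would give $m=1$.
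\end{proof}

\begin{lemma}\label{l:axis}
Let $U\in\SS_0(\R^n)$ be non-zero, symmetric and homogeneous of positive degree. Then its spine does not contain the axis $P$. If the spine contains a hyperplane $L$ of $P$, then $\{U=0\}\cap P=L$.
\end{lemma}
\begin{proof}
If the spine contains $P$, then $U=c|X|^\kappa e_i$. By \eqref{e:class}, $U_i$ is harmonic, which is impossible. In the second case, let $p\in P\setminus L$. The blow-ups at $p$ are symmetric and invariant along $P$. By the first part they have degree $0$, so $U(p)\ne0$.
\end{proof}

\section{Regularity at triple junctions}\label{s:triple}

In this section we write $z=(\zeta,z'')\in\C\times\R^{n-2}$, and we extend the scalar product bilinearly to $\C^n$. If $\ell:\R^n\to\C$ is affine and $\nabla\ell\cdot\nabla\ell=0$, then $Y(\ell)\in\SS_0(\R^n)$. We prove the following theorem by linearization, as in \cite{DSS1,DSS2}; for the Laplacian it was first obtained in \cite{OV2}.

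\begin{teo}\label{t:triple}
There is $\eps_1>0$ with the following property. Let $0<\eps\le\eps_1$, $V\in\SS_\eps(B_2)$ and $|V-Y(\zeta)|_1\le\eps$ in $B_2$. Then there is a $C^{1,\alpha}$ graph $S$ over $\{\zeta=0,\ |z''|\le1/2\}$ such that:
\begin{enumerate}[\rm(a)]
\item for every $p\in S$ there is $\xi_p\in\C^n$, with $A(p)\xi_p\cdot\xi_p=0$ and $|\xi_p-\nabla\zeta|\le C\eps$, for which
\begin{equation}\label{e:rate}
\big|V(z)-Y\big(\xi_p\cdot(z-p)\big)\big|_1\le C\eps|z-p|^{3/2+\alpha}\qquad\text{in }B_{1/2}(p);
\end{equation}
\item $\kappa=3/2$ on $S$, and $\kappa\le1$ in $B_{1/8}\setminus S$;
\item near every $p\in S\cap B_{1/8}$, the set $\{V=0\}$ is the union of three $C^{1,\alpha}$ hypersurfaces with boundary $S$, which are tangent at $p$ to the three walls of $Y(\xi_p\cdot(z-p))$.
\end{enumerate}
\end{teo}

\subsection{Improvement of flatness}

\begin{lemma}\label{l:improve}
There is $C>0$ such that for every $\rho\in(0,1/4)$ there is $\eta>0$ with the following property. Let $0<\eps\le\eta$, $V\in\SS_{\eta\eps}(B_1)$ and $|V-Y(\zeta)|_1\le\eps$ in $B_1$. Then there is an affine function $\ell$ such that
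$$\nabla\ell\cdot\nabla\ell=0,\qquad|\ell-\zeta|\le C\eps\ \text{ in }B_1,\qquad|V-Y(\ell)|_1\le C\rho^{5/2}\eps\ \text{ in }B_\rho.$$
\end{lemma}
\begin{proof}
It is enough to prove the conclusion along a subsequence of any sequence $V^j$ satisfying the assumptions with $\eps_j\le\eta_j\to0$.\medskip

\noindent\textbf{The limit.} By Lemma \ref{l:clean}, for large $j$ the map $V^j$ has the same one or two components as $Y$ near each point of a given compact subset of $B_1\setminus\{\zeta=0\}$. On the double cover of this set, we give to each component of $V^j$ the sign that $\re\zeta^{3/2}$ has in the corresponding adjacent sector. We obtain a function $w^j$ that changes sign between the two sheets and satisfies
$$|w^j-\re\zeta^{3/2}|=|V^j-Y|_1,\qquad|\dive(A_j\nabla w^j)|\le C\eta_j\eps_j.$$
By the Schauder estimates, a subsequence of $(w^j-\re\zeta^{3/2})/\eps_j$ converges locally uniformly to a harmonic function $\psi$ on the double cover of $B_1\setminus\{\zeta=0\}$. Moreover, $|\psi|\le1$, and only half-integer modes $e^{im\theta}$ appear in the Fourier series of $\psi$ in $\theta=\arg\zeta$.\medskip

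\noindent\textbf{Expansion of the limit.} We use a rotation once more. Let $m>0$ be a half-integer, and let $g(|\zeta|,z'')$ be bounded and satisfy $\Delta g=m^2g/|\zeta|^2$. Then $g/|\zeta|^m$, regarded as a function on $\R^{2m+2}\times\R^{n-2}$ radial in the first factor, is harmonic away from $\{\zeta=0\}$. It is $o(|\zeta|^{-2m})$, so the singularity is removable, and it is smooth in $B_{3/4}$ with universal bounds. In the same way, if $g\ge0$ and $\Delta g\ge m^2g/|\zeta|^2$, then $g/|\zeta|^m$ is subharmonic and universally bounded in $B_{3/4}$.

We apply the first fact to the Fourier coefficients with $m=1/2$ and $m=3/2$. We apply the second, with $m=5/2$, to the $L^2(d\theta)$ norm of the sum of the remaining modes. This gives universally bounded $c_0,c_1\in\C$ and $c\in\C^{n-2}$ such that
$$\psi_0:=\frac32\re\big(\zeta^{1/2}L\big),\qquad L:=c_0+c\cdot z''+c_1\zeta,$$
satisfies $\int_{B_{2\rho}}|\psi-\psi_0|^2\le C\rho^{n+5}$.\medskip

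\noindent\textbf{Conclusion.} Let $\ell_j=\zeta+\eps_jL+t_j\bar\zeta$. Then
$$\nabla\ell_j\cdot\nabla\ell_j=\eps_j^2\,c\cdot c+4t_j(1+\eps_jc_1),$$
which vanishes for some $t_j=O(\eps_j^2)$. Since $Y$ is locally Lipschitz, the functions $|V^j-Y(\ell_j)|_1/\eps_j$ are uniformly bounded. They converge to $|\psi-\psi_0|$ outside $\{\zeta=0\}$, and hence in $L^2(B_{2\rho})$. Estimate \eqref{e:sup}, rescaled to $B_{2\rho}$ and applied with $U=Y(\ell_j)$, gives the claim for large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:triple}}
\textbf{The iteration.} Fix $z''$ with $|z''|\le1/2$. Let $r_l=\rho^l$ and $\delta_l=C_1\eps\,r_l^\alpha$, with $\rho$ small and then $C_1$ large. We construct points $p_l\in\C\times\{z''\}$ and vectors $\xi_l$ such that
\begin{equation}\label{e:iter}
A(p_l)\xi_l\cdot\xi_l=0,\qquad\big|V-Y(\xi_l\cdot(z-p_l))\big|_1\le\delta_lr_l^{3/2}\quad\text{in }B_{r_l}(p_l).
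\end{equation}
We start from $p_0=(0,z'')$ and $\xi_0=A(p_0)^{-1/2}\nabla\zeta$.

Suppose that \eqref{e:iter} holds and that $\xi_l$ is close to $\nabla\zeta$. We rescale by $r_l$ and make a linear change of variables, close to the identity, that sends $\xi_l$ to $\nabla\zeta$ and $A(p_l)$ to a multiple of $\Id$. The new map belongs to $\SS_{C\delta_l/C_1}$, so Lemma \ref{l:improve} applies. Since $\alpha<1$, for small $\rho$ it gives an affine function $\ell$ with $A(p_l)\nabla\ell\cdot\nabla\ell=0$,
$$|\nabla\ell-\xi_l|+\frac{|\ell(p_l)|}{r_l}\le C\delta_l,\qquad|V-Y(\ell)|_1\le\frac12\delta_{l+1}r_{l+1}^{3/2}\quad\text{in }B_{2r_{l+1}}(p_l).$$
Let $p_{l+1}$ be the zero of $\ell$ in $\C\times\{z''\}$. Then $|p_{l+1}-p_l|\le C\delta_lr_l\le r_{l+1}$. We set $\xi_{l+1}=A(p_{l+1})^{-1/2}A(p_l)^{1/2}\nabla\ell$. This vector differs from $\nabla\ell$ by at most $C\delta_{l+1}/C_1$, so \eqref{e:iter} holds for $l+1$.

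Since the $\delta_l$ are summable, $\xi_l$ stays close to $\nabla\zeta$. The limits $p=\lim p_l$ and $\xi_p=\lim\xi_l$ satisfy \eqref{e:rate}. We let $S$ be the set of these points $p$.\medskip

\noindent\textbf{Regularity of $S$.} We claim that, for $p,q\in S$ and $r=|p-q|$,
\begin{equation}\label{e:whitney}
|\xi_p-\xi_q|\le C\eps r^\alpha\qquad\text{and}\qquad|\xi_q\cdot(p-q)|\le C\eps r^{1+\alpha}.
\end{equation}
We may assume that $r\le1/6$. Let $\ell=\xi_p\cdot z$ and $\ell'=\xi_q\cdot z+b$, where $b=\xi_q\cdot(p-q)/r$. By \eqref{e:rate}, $|Y(\ell)-Y(\ell')|_1\le C\eps r^\alpha$ in $B_2$. No non-trivial translation of $\zeta$ leaves $Y$ unchanged in $B_2$, so $b$ is small when $\eps$ is small.

Now consider the map $\ell\mapsto\re\ell^{3/2}$ from affine functions to functions on a small ball around $(1,0)$. Its differential at $\ell=\zeta$ is injective, because $\re(\zeta^{1/2}L)\equiv0$ forces an affine function $L$ to vanish. So the map is bi-Lipschitz near $\zeta$, and \eqref{e:whitney} follows. In particular, $S$ is a $C^{1,\alpha}$ graph with small slope.\medskip

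\noindent\textbf{The three sheets.} Let $z\in B_{1/8}\setminus S$ be a zero of $V$. Let $p\in S$ have the same coordinate $z''$, and let $r=|z-p|$. By \eqref{e:rate}, $z$ lies within $C\eps r^{1+\alpha}$ of a wall of $Y(\xi_p\cdot(\,\cdot-p))$, say the one between the components $i$ and $j$. We denote the set of such zeros by $\Gamma_{ij}$.

Lemma \ref{l:clean} applies in a ball $B_{cr}(z)$, with $c$ small and fixed. This proves (b). After rescaling by $r$, the Schauder estimates show that $V_i-V_j$ is $C\eps r^\alpha$-close in $C^{1,\alpha}$ to the corresponding branch of $\re(\xi_p\cdot(\,\cdot-p))^{3/2}$. Hence, near $z$, the rescaled set $\Gamma_{ij}$ is a graph over the wall with $C^{1,\alpha}$ norm at most $C\eps r^\alpha$.

Let $\nu$ be the unit normal to $\Gamma_{ij}$ pointing towards the component $i$. At the points of $S$, let $\nu$ be the corresponding normal to the wall. Then for $z,\bar z\in\Gamma_{ij}\cup S$,
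$$|\nu(z)-\nu(\bar z)|\le C|z-\bar z|^\alpha,\qquad|(z-\bar z)\cdot\nu(z)|\le C|z-\bar z|^{1+\alpha}.$$
Indeed, if $|z-\bar z|$ is small compared to the distance of one of the two points from $S$, this follows from the graph representation. Otherwise, we compare $z$ and $\bar z$ with the associated points of $S$ and use \eqref{e:whitney}.

By Whitney's extension theorem, $\Gamma_{ij}\cup S$ is locally contained in a $C^{1,\alpha}$ hypersurface $M$. Near a point of $S$, the set $\Gamma_{ij}$ is open and closed in $M\setminus S$. By \eqref{e:rate}, it meets one of the two sides of $S$ in $M$ and not the other. So it coincides with that side, which proves (c).\qed

\section{The size of the zero set on the axis}\label{s:size}

In this section we set $k:=d-2$ and we prove the following.

\begin{teo}\label{t:size}
Let $V\in\SS_\tau(B_2)$ be symmetric, with $\kappa(0)<\infty$. Then, in a neighborhood of $0$, the set $\{V=0\}\cap P$ is $k$-rectifiable and can be covered by $Cs^{-k}$ balls of radius $s$, for every $s<1$.
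\end{teo}

If $k=0$, Lemma \ref{l:axis} and a blow-up argument show that no zeros on $P$ accumulate at $0$. So we assume that $k\ge1$. By Lemma \ref{l:blowup}(a),(d) and monotonicity, after a dilation we may assume that $I(p,r)\le\Lambda:=\kappa(0)+1$ for all $p\in B_1$ and $r\le1/2$. We also take $\tau>0$. In this section constants may depend on $V$. We define
$$Z:=\{V=0\}\cap P\cap\overline B_{1/2},\qquad\WW(p,r):=\MM(p,16r)-\MM(p,r).$$
By Proposition \ref{p:class}, $\kappa\ge1$ on $Z$, and by \eqref{e:mono}, $\WW(p,r)\ge c\,r^\alpha$.

We will use the following compactness fact. If $x_j\in Z$ and $r_j\to0$, then by \eqref{e:doubling} the normalized maps $V^{x_j}(r_j\,\cdot)$ converge along a subsequence to a non-zero symmetric $U\in\SS_0(\R^n)$. The frequency of $U$ is at least $1$ at the limits of the rescaled points of $Z$.

\subsection{Two consequences of a small drop of the frequency}

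\begin{lemma}\label{l:plane}
For every $x\in Z$ and $r\le10^{-3}$ there is an affine $k$-plane $L$ such that
$$\dist(p,L)^2\le Cr^2\,\WW(p,r)\qquad\text{for every}\quad p\in Z\cap B_r(x).$$
\end{lemma}
\begin{proof}
Choose $q\in Z\cap B_r(x)$ such that $\WW(q,r)\le2\WW(p,r)$ for every $p\in Z\cap B_r(x)$. We may assume that $\WW(q,r)$ is as small as we wish, since otherwise any plane through $x$ will do.

Let $K=B_{6r}(q)\setminus B_{4r}(q)$ and $\mathsf h=\|V\|_{L^2(B_{20r}(q))}$. For $t\in(r,9r)$ we have $|I(p,t)-I(p,r)|\le C\WW(p,r)$ and, by \eqref{e:sup}, $tH(p,t)\le C\mathsf h^2$. Integrating \eqref{e:mono} over $(r,9r)$, we get
$$\big\|(z-p)\cdot\nabla V-I(p,r)V\big\|^2_{L^2(K)}\le C\,\WW(p,r)\,\mathsf h^2.$$
We subtract the same expression for $q$ and obtain
$$Q\Big(\frac{p-q}r\Big)\le C\,\WW(p,r),\qquad\text{where}\qquad Q(e):=\mathsf h^{-2}\min_{\lambda\in\R}\|r\,e\cdot\nabla V-\lambda V\|_{L^2(K)}^2.$$
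Now $Q$ is a non-negative quadratic form on the $(k+1)$-dimensional space $P$. It suffices to show that its largest eigenvalue is bounded from below. We can then take for $L$ the hyperplane of $P$ through $q$ orthogonal to the corresponding eigenvector.

Suppose instead that $\WW(q,r)\to0$ and $Q\to0$ along a sequence. Then $r\to0$. By Lemma \ref{l:mono}, the limit $U$ is homogeneous of degree at least $1$ in $B_{16}$. For every $e\in P$ it satisfies $e\cdot\nabla U=\lambda(e)U$ in an annulus. The two sides have different degrees, so $e\cdot\nabla U=0$. The homogeneous extension of $U$ then contradicts Lemma \ref{l:axis}.
\end{proof}

\begin{lemma}\label{l:spread}
For every $\eta,\rho\in(0,1)$ there is $\delta>0$ with the following property. Let $x\in Z$, $r\le10^{-3}$ and $Z'\subset Z\cap B_r(x)$, and suppose that $\MM(\cdot,100r)\le m$ on $Z'$. If the set
$$G:=\{p\in Z'\ :\ \MM(p,\rho r)\ge m-\delta\}$$
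is not contained in the $\rho r$-neighborhood of any affine $(k-1)$-plane, then $\MM(\cdot,\rho r)\ge m-\eta$ on $Z\cap B_r(x)$.
\end{lemma}
\begin{proof}
Suppose that the claim fails along a sequence with $\delta\to0$. By \eqref{e:mono}, $r\to0$. In the limit we find $k+1$ affinely independent points of $P$ at which the frequency of $U$ is constant on $(\rho,100)$. Its value $\kappa\ge1$ is the same at all of them, and $\kappa/(1+\kappa)=\lim m$.

By Lemma \ref{l:mono}, in $B_{50}$ the map $U$ is $\kappa$-homogeneous with respect to each of these points. So it is invariant along the $k$-plane $L$ that they span. The points at which the conclusion fails converge to a zero $p\in P$ of $U$. By Lemma \ref{l:axis}, $p\in L$. Hence $I_U(p,\rho)=\kappa$, a contradiction.
\end{proof}

\subsection{A packing estimate}
For a measure $\mu$ we set
$$\beta_\mu(y,s)^2:=\inf_Ls^{-k-2}\int_{B_s(y)}\dist(z,L)^2\,d\mu(z),$$
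where the infimum is over affine $k$-planes. We use the following two results.
\begin{itemize}
\item (\cite[Theorem 3.4]{NV}) There are $\delta_0,C_2>0$, depending only on $n$, with the following property. Let $B_{s_j}(x_j)\subset B_2$ be disjoint balls and let $\mu=\sum_js_j^k\delta_{x_j}$. If $\int_B\int_0^R\beta_\mu(y,s)^2\frac{ds}s\,d\mu(y)\le\delta_0^2R^k$ for every ball $B\subset B_2$ of radius $R$, then $\mu(B_1)\le C_2$.
\item (\cite{AT}) Let $F$ be a Borel set with $\HH^k(F)<\infty$ and let $\mu=\HH^k|_F$. If $\int_0^1\beta_\mu(y,s)^2\frac{ds}s<\infty$ for $\mu$-a.e. $y$, then $F$ is $k$-rectifiable.
\end{itemize}

\begin{lemma}\label{l:pack}
There are $\eta>0$ and $C_3\ge1$ with the following property. Let $r\le10^{-4}$, and let finitely many points $x_i\in Z\cap B_r(x)$ and radii $r_i\le r$ satisfy
$$|x_i-x_j|\ge\max\{r_i,r_j\}\ \text{ for }i\ne j,\qquad\MM(x_i,100r)-\MM(x_i,r_i)\le\eta.$$
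Then $\sum_ir_i^k\le C_3r^k$.
\end{lemma}
\begin{proof}
Let $\mu=\sum_ir_i^k\delta_{x_i}$ and $\Theta=\max_i\sup_{t\ge r_i}t^{-k}\mu(B_t(x_i))$. It suffices to bound $\Theta$. If $B_s(x_i)$ contains only one center, then $\beta_\mu(x_i,s)=0$. Otherwise, $r_j\le s$ for all the centers $x_j$ in this ball. So by Lemma \ref{l:plane},
$$\beta_\mu(x_i,s)^2\le Cs^{-k}\sum_{x_j\in B_s(x_i),\ r_j\le s}r_j^k\,\WW(x_j,s).$$
Moreover, $\int_{r_j}^{4r}\WW(x_j,s)\frac{ds}s\le3\eta$. We sum over $i$ and use the definition of $\Theta$ twice. For every ball $B$ of radius $R\le4r$ we obtain
$$\int_B\int_0^R\beta_\mu(y,s)^2\,\frac{ds}s\,d\mu(y)\le C\eta\,\Theta^2R^k.$$

Choose $i$ and $t\in[r_i,2r]$ such that $t^{-k}\mu(B_t(x_i))\ge\Theta/2$. For $\theta\in(0,1/2]$, the balls $B_{\theta r_j}(x_j)$ with $x_j\in B_t(x_i)$ are disjoint and contained in $B_{2t}(x_i)$. The associated measure is at most $\theta^k\mu$, so the left-hand side above is multiplied by at most $\theta^{2k}$. We take
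$$\theta^k=\min\Big\{2^{-k},\ \frac{\delta_0}{\Theta\sqrt{C\eta}}\Big\}.$$
The theorem of Naber and Valtorta gives $\theta^k\Theta\le2C_2$. If $\eta$ is so small that $\delta_0/\sqrt{C\eta}>2C_2$, the minimum must be $2^{-k}$. Hence $\Theta\le2^{k+1}C_2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:size}}
We follow the covering scheme of \cite{NV,DMSV}. Let $\eta$ be given by Lemma \ref{l:pack}, let $\rho\le1/100$ be chosen below, and let $\delta$ be given by Lemma \ref{l:spread}. All radii, including $s$, are taken from the sequence $10^{-4}\rho^j$, $j\ge0$.

We claim the following. Let $x\in Z$, $r\ge s$ and $Z'\subset Z\cap B_r(x)$, with $\MM(\cdot,100r)\le m$ on $Z'$. Then $Z'$ is a union of sets $Z_j\subset B_{r_j}(x_j)$, with $x_j\in Z$ and $r_j\ge s$, such that
\begin{equation}\label{e:cover}
\sum_jr_j^k\le Cr^k,\qquad\text{and either}\quad r_j=s\quad\text{or}\quad\MM(\cdot,100r_j)\le m-\delta\ \text{ on }Z_j.
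\end{equation}

\noindent\textbf{First covering.} We call a ball $B_t(y)$ \emph{spread} if $t>s$ and the set $G$ associated with $Z'\cap B_t(y)$ in Lemma \ref{l:spread} is not contained in the $\rho t$-neighborhood of a $(k-1)$-plane. Otherwise we call it \emph{stopped}.

We start from $B_r(x)$. Given the balls of radius $t$, we consider the points of $Z'$ that lie in a spread ball of radius $t$ and in none of the stopped balls constructed so far. A maximal $\rho t$-separated subset of these points gives the centers of the balls of radius $\rho t$. The process ends at radius $s$ at the latest, and the stopped balls cover $Z'$. If $B_r(x)$ itself is not stopped, then by Lemma \ref{l:spread} they satisfy the assumptions of Lemma \ref{l:pack}. In all cases, the sum of the $k$-th powers of their radii is at most $C_3r^k$.\medskip

\noindent\textbf{Second covering.} Consider a stopped ball of radius $t>s$. At the points of $Z'\setminus G$ in this ball we have $\MM(\cdot,\rho t)<m-\delta$. We cover them by $C(\rho)$ balls of radius $\max\{\rho^2t,s\}$, which are admissible in \eqref{e:cover}.

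The set $G$ is covered by $C\rho^{1-k}$ balls of radius $\rho t$ with centers in $G$. Over all the stopped balls, the sum of the $k$-th powers of these new radii is at most $CC_3\rho\,r^k$. We fix $\rho$ so that $CC_3\rho\le1/2$, and we repeat the whole construction in each new ball. Summing the resulting geometric series proves \eqref{e:cover}.\medskip

\noindent\textbf{Conclusion.} Since $0\le\MM\le2$, after at most $2/\delta+1$ applications of \eqref{e:cover} only balls of radius $s$ remain. So $Z\cap B_r(x)$ is covered by $C(r/s)^k$ balls of radius $s$. In particular, $\mu=\HH^k|_Z$ satisfies $\mu(B_r(x))\le Cr^k$. By Lemma \ref{l:plane} and Fubini's theorem,
$$\int\int_0^{10^{-4}}\beta_\mu(y,s)^2\,\frac{ds}s\,d\mu(y)\le C\int\int_0^{10^{-4}}\WW(p,s)\,\frac{ds}s\,d\mu(p)\le C\mu(Z)<\infty.$$
Thus $Z$ is $k$-rectifiable by \cite{AT}.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

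Let $0\in\partial D$, and let $\Phi$ and $V$ be given by Proposition \ref{p:lift}. We identify $\R^d$ with $\Pi:=\{X_2=X_3=0\}$, so that
$$u(x)=\Phi_d(x)\,V(\Phi(x))\qquad\text{in }D\text{ near }0.$$
By Lemma \ref{l:blowup}(a),(b), the order exists and $\gamma(x)=1+\kappa(\Phi(x))$ on $\partial D$ near $0$. It is finite by \cite{OV1}. The blow-ups of $u$ at $0$ are positive multiples of $x_d^+\,U(x)$, where $U$ is a blow-up of $V$ at $0$.

If $\gamma(0)=1$, then $V(0)\ne0$, so $0\notin\FF_{\partial D}$. Conversely, if $0\notin\FF_{\partial D}$, then only one component of $V$ is present near $0$. It is positive at $0$ by the Harnack inequality, so $\gamma(0)=1$. Thus $\FF_{\partial D}=\{\gamma>1\}$, and locally $\Phi$ maps this set onto $\{V=0\}\cap P$.\medskip

\noindent\textbf{Proof of (i).} This follows from Theorem \ref{t:size} and the compactness of $\partial D$.\medskip

\noindent\textbf{Proof of (ii).} If $\gamma(0)<3$, then $U$ is symmetric and has degree less than $2$. By Proposition \ref{p:split}, it does not depend on $X$. So $U\in\SS_0(\R^{d-1})$, and it is a local minimizer by Lemma \ref{l:min}.\medskip

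\noindent\textbf{Proof of (iii).} By Proposition \ref{p:class}, $\kappa\in\{0,1\}\cup[3/2,\infty)$. Suppose that there are homogeneous maps $U^j\in\SS_0(\R^n)$ whose degrees are greater than $3/2$ and tend to $3/2$. After normalization, a subsequence converges locally uniformly to a non-zero $3/2$-homogeneous map, which is a triple junction. Theorem \ref{t:triple}(b) then gives $\kappa_{U^j}(0)\le3/2$, a contradiction. This gives $\eps_0$.

Now let $p\in P$ and $3/2<\kappa(p)<2$. Every blow-up at $p$ is independent of $X$, and by Proposition \ref{p:class} its spine has codimension at least $3$. So $d-1\ge3$, and the spine meets $P$ in a subspace of dimension at most $d-4$. By Lemma \ref{l:blowup}(a),(c),(d), for every $\theta>0$ there is $\eta>0$ such that, for all small $r$, the set
$$\{q\in P\cap B_r(p)\ :\ \kappa(q)\ge\kappa(p)-\eta\}$$
lies in the $\theta r$-neighborhood of a $(d-4)$-plane through $p$. Almgren's covering argument \cite[Section 3.4]{Si} turns this property into the stated bound on the dimension.\medskip

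\noindent\textbf{Proof of (iv).} Let $\gamma(0)=5/2$. By Propositions \ref{p:split} and \ref{p:class}, a blow-up of $V$ is a triple junction in two of the variables $y'$. So Theorem \ref{t:triple} applies to a rescaling of $V$. Since $\kappa(0)=3/2$, the origin lies on the graph provided by that theorem.

The three sheets of $\{V=0\}$ are invariant under $O(3)$. So their oriented normals at a point are fixed by every element of $O(3)$ that fixes the point. Hence the normals lie in $\Pi$ at the points of $\Pi$, and in $P$ at the points of $P$. In particular, the sheets and their common boundary are transversal to $\Pi$. We intersect them with $\Pi$ and apply $\Phi^{-1}$. This gives three $C^{1,\alpha}$ hypersurfaces with a common boundary $S$, whose union coincides with $\FF$ in $D$ near $0$.

On $\partial D$, their normals are linear combinations of $\nabla\Phi_1,\dots,\nabla\Phi_{d-1}$. By \eqref{e:Phi} these vectors are tangent to $\partial D$, which proves the orthogonality.

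Next, let $x\in S\cap\overline D$ and $p=\Phi(x)$. The real and imaginary parts of $\xi_p$ span the same plane as the normals to the sheets, so they lie in $\Pi$, where $A(p)$ coincides with $\widetilde A(p)$. Thus $\xi:=D\Phi(x)^T\xi_p$ satisfies $\xi\cdot\xi=0$. This means that its real and imaginary parts are orthogonal and have the same length. The three hypersurfaces are tangent at $x$ to the walls of $Y(\xi\cdot(\,\cdot-x))$, so they meet at $120$ degrees. At $p=0$ we have $\xi_0\in\C^{d-1}$. Since $\Phi(x)=x+O(|x|^{1+\alpha})$, the expansion of $u$ follows from \eqref{e:rate}.

Finally, let $\gamma(0)=2$. By Proposition \ref{p:class} and Lemma \ref{l:clean}, near $0$ the set $\{V=0\}$ is the zero set of an $O(3)$-invariant $C^{1,\alpha}$ function with non-zero gradient. We conclude in the same way.\qed

\end{document}
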